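# Prize Inequality in Distributional Contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** I ask when more unequal prizes raise output, in the increasing convex order, in rank-order contests whose players pay a convex cost for their output distributions. Whitmeyer (2026) proves that they do for single-index costs. I give a necessary and sufficient condition on marginal costs, with no functional form, and show that concavity of marginal costs is not enough. Two specializations follow: an exact characterization for cdf-path costs, and the optimality of winner-take-all for a broad class of costs.

## 1 Introduction

I consider contests in which each player buys a distribution of output and prizes go by rank. Whitmeyer (2026, Theorem 4.3) shows that more unequal prizes raise output in the increasing convex order when the cost is $\Upsilon(\int\gamma\,dF)$ with $\gamma$ concave. In that family, all prize vectors with the same budget induce the same marginal-cost schedule, so the comparison reduces to the one for linear costs. For other convex costs the schedule moves with the prizes. I determine when the comparison survives this feedback.

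The main result, Theorem 3.3, identifies exactly which restrictions on marginal costs deliver the comparison. The schedules must be concave and pointwise ordered, and any two of them, $c\le\hat c$, must satisfy
$$g\circ c\ \le\ \hat c-c\ \le\ g\circ\hat c\qquad\text{for some concave }g.$$
Single-index costs satisfy this with a linear $g$. Their theorem follows, without its requirement that the first prize exceed the second.

One might hope that concavity of every schedule would suffice. It does not: under such a cost, any other prize vector can beat winner-take-all in expected output by an arbitrarily large factor.

I then turn to cdf-path costs, whose schedules may cross but whose additional structure can be used. The comparison holds for such a cost if and only if three pointwise inequalities do, and a simple quadratic cost violates one of them. Winner-take-all is more robust. It maximizes output for every smooth cdf-path cost with concave marginal costs, and for every smooth convex transformation of one with positive slope.

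**Roadmap.** §1.1 reviews earlier work and §2 sets up the contest. §3 contains the general characterization. §4 treats cdf-path costs and §5 treats winner-take-all. Omitted proofs are in Appendices A–D.

### 1.1 Related Literature

The model and the question are those of Whitmeyer (2026), who builds on the first-order approach of Georgiadis, Ravid and Szentes (2024). Lemma 3.1 adapts his equilibrium argument. For linear costs, the equilibrium goes back to Barut and Kovenock (1998). That unequal prizes spread out equilibrium expenditure is due to Fang, Noe and Strack (2020), and I use this fact throughout.

Kim, Krishna and Ryvkin (2025) let contestants add fair noise to costly effort. They show that winner-take-all maximizes expected output when the effort cost is concave, convex or has one inflection point, with increasing-convex dominance in several of these cases. The split of a prize change into a direct effect and an effect through endogenous costs is theirs. My results do not cover their inflected costs, and theirs do not cover the classes studied here. Recent work on prize design varies the designer's objective (Golrezaei, Hajiaghayi and Shin, 2026) or the players' preferences (Ryvkin and Wu, 2026), with costs that are linear in the mixed strategy.

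The stochastic orders and the single-crossing criterion used below are standard (Shaked and Shanthikumar, 2007), as is the adjoint method of Appendix C.

## 2 Formal Environment

Each of $n\ge2$ players picks a cdf from the set $\mathcal F$ of cdfs on $[0,1]$. Outputs are drawn independently and ranked, with uniform tie-breaking. Rank $k$ earns $v_k$, where $v_1\ge\dots\ge v_n=0$ and $v_1>0$. A player who picks $F$ pays $C(F)$.

A *schedule* is a continuous, strictly increasing function $c$ on $[0,1]$ with $c(0)=0$. By a *cost* we mean a functional satisfying the following.

**Assumption 2.1.** $C:\mathcal F\to\mathbb R$ is convex and weakly continuous. For each $F$ there is a schedule $c_F$, the *marginal cost*, such that for all $H\in\mathcal F$,
$$\lim_{\varepsilon\downarrow0}\frac{C(F+\varepsilon(H-F))-C(F)}{\varepsilon}=\int c_F\,d(H-F).$$

"Equilibrium" means symmetric Nash equilibrium. An equilibrium is *interior* if its support omits $1$.

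The expected prize at quantile $q$ is $\Psi_v(q)=\sum_{k=1}^n\binom{n-1}{k-1}q^{n-k}(1-q)^{k-1}v_k$. It rises strictly from $0$ to $v_1$, because
$$\Psi_v'(q)=(n-1)\sum_{k=1}^{n-1}(v_k-v_{k+1})\binom{n-2}{k-1}q^{n-1-k}(1-q)^{k-1}.\tag{1}$$
Let $T_v=\Psi_v(U)$, with $U$ uniform on $[0,1]$. Write $v\preceq w$ if $T_w$ dominates $T_v$ in the convex order, that is, if
$$h(q):=\int_q^1(\Psi_w-\Psi_v)\ge0\ \text{ for all }q,\qquad h(0)=0.\tag{2}$$

The vector $w$ *majorizes* $v$ if $\sum_{k\le j}(w_k-v_k)\ge0$ for all $j$, with equality at $j=n$. This implies $v\preceq w$ by summation by parts. Indeed, $nh(q)=\sum_k(w_k-v_k)\mathbb P(U_{(k)}>q)$, where $U_{(k)}$ is the $k$th largest of $n$ independent uniforms.

Throughout, $X\sim F$ and $Y\sim G$. We write $X\le_{icx}Y$ if $\mathbb E\phi(X)\le\mathbb E\phi(Y)$ for all nondecreasing convex $\phi$. It suffices to test smooth $\phi$.

### 2.1 Discussion of Assumptions

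Whitmeyer (2026) imposes the boundary condition $\inf_Fc_F(1)>v_1$, under which his Proposition 3.1 gives an equilibrium. Every equilibrium is then interior, since outputs near $1$ have a negative marginal return while $0$ does not. Results about interior equilibria therefore cover his setting.

We allow any prize budget. This is equivalent to a unit budget with a rescaled cost. The necessity statements below range over all budgets and all $n$.

### 2.2 Examples of Costs

**Index.** Let $C(F)=\int\gamma_0\,dF+\Upsilon(\int\gamma_1\,dF)$, with $\Upsilon$ nondecreasing, convex and continuously differentiable. Then $c_F=\gamma_0+\Upsilon'(\int\gamma_1dF)\gamma_1$, which we require to be a schedule. Single-index costs have $\gamma_0=0$.

**Cdf-path.** Let $m:[0,1]^2\to(0,\infty)$ be continuously differentiable and nondecreasing in its second argument. Put
$$C^m(F)=\int_0^1\!\!\int_0^{1-F(x)}m(x,u)\,du\,dx,\qquad\text{so that}\qquad c_F(x)=\int_0^xm(y,1-F(y))\,dy.$$
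Here $m(x,u)$ is the cost of raising the probability of exceeding $x$ when that probability is $u$.

**Envelope.** A player who can choose among technologies $m\in\mathcal N$ faces a minimum of costs. Convex costs instead arise as maxima, $C(F)=\max_{m\in\mathcal N}\{C^m(F)-R(m)\}$. For example, $\Upsilon(C^m)$ with $\Upsilon'>0$ has this form, with $\mathcal N$ consisting of multiples of $m$. Another example is
$$C(F)=\max_{\theta\in[1,2]}\Big\{\int_0^1\theta^{1-x}(1-F(x))\,dx-(\theta-1)^2\Big\}.\tag{3}$$
Its maximizer $\theta_F$ is unique, and $c_F'(x)=\theta_F^{1-x}$.

## 3 Results

### 3.1 Preliminary Results

In equilibrium, the distribution of marginal cost depends only on the prizes.

**Lemma 3.1.** *$F$ is an interior equilibrium under $v$ if and only if $v_1<c_F(1)$ and $F$ is the law of $c_F^{-1}(T_v)$.*

Convexity places essentially one restriction on the marginal costs at two distributions.

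**Lemma 3.2.** *Let $F,G\in\mathcal F$.*

1. *For every cost, $\int(c_G-c_F)\,d(G-F)\ge0$. If equality holds and $0\in\operatorname{supp}G$, then $c_F=c_G$ on $\operatorname{supp}G$.*
2. *If schedules $c,\hat c$ satisfy $\int(\hat c-c)\,d(G-F)>0$, there is a cost with $c_F=c$ and $c_G=\hat c$, all of whose marginal costs are convex combinations of $c$ and $\hat c$.*

### 3.2 Characterization

**Theorem 3.3.** *For any set $\mathcal M$ of schedules, the following are equivalent.*

*(a) For every cost, every $w$ majorizing $v$, and all interior equilibria $F$ under $v$ and $G$ under $w$ with $c_F,c_G\in\mathcal M$, we have $X\le_{icx}Y$.*

*(b) Every member of $\mathcal M$ is concave. Any two members can be labelled $c,\hat c$ so that $c\le\hat c$ and, for some continuous concave $g$ on $[0,\hat c(1)]$,*
$$g\circ c\ \le\ \hat c-c\ \le\ g\circ\hat c.\tag{4}$$

*Under (b), the conclusion of (a) holds whenever $v\preceq w$.*

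Condition (4) prevents a spread in prizes from moving players to a costlier schedule. When (b) fails, the proof builds a cost and prizes that violate the comparison. If $\mathcal M$ is convex, every marginal cost of that counterexample lies in $\mathcal M$.

A convenient sufficient condition is that costlier schedules are steeper and more concave.

**Corollary 3.4.** *Suppose the marginal costs of $C$ are concave, and any two can be labelled so that $\hat c-c$ is nondecreasing and $\hat c\circ c^{-1}$ is concave. Then each prize vector has at most one interior equilibrium, and these equilibria satisfy $X\le_{icx}Y$ whenever $v\preceq w$.*

*Proof.* The function $g(t)=t-c(\hat c^{-1}(t))$ is concave and nondecreasing, and $g\circ\hat c=\hat c-c$. Hence (4) holds. For uniqueness, take $v=w$ and apply the comparison in both directions. ∎

For single-index costs with concave $\gamma_1$, all marginal costs are multiples of $\gamma_1$. The corollary therefore contains Theorem 4.3 of Whitmeyer (2026), without its hypotheses $v_1>v_2$ and $w_1>w_2$. It also covers (3), and every index cost in which $\gamma_0$ is a concave schedule and $\gamma_1$ is a nondecreasing concave function of $\gamma_0$.

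Concavity alone gives no guarantee, even an approximate one.

**Proposition 3.5.** *Let $v_1<w_1$ and $K>0$. There is a cost with concave marginal costs and $\inf_Fc_F(1)>w_1$ for which the equilibria $F$ under $v$ and $G$ under $w$ are unique and $\mathbb EX>K\,\mathbb EY$.*

Theorem 3.3 is exact as a restriction on marginal costs. A particular cost can violate (b) and still obey the comparison, because of how its schedules are assigned to distributions. I do not give a test for every individual convex cost. The next section gives one for the cdf-path family.

## 4 Specialization I: Cdf-Path Costs

Let $C=C^m$ and write $f=1/m$ for marginal productivity. Differentiating $c_F(Q(q))=\Psi_v(q)$ in Lemma 3.1 shows that $F$ is an interior equilibrium exactly when its quantile function satisfies $Q(1)<1$ and
$$Q'(q)=\Psi_v'(q)\,f(Q(q),1-q),\qquad Q(0)=0.\tag{5}$$
In particular, there is at most one.

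**Theorem 4.1.** *Let $m$ be twice continuously differentiable. The following are equivalent.*

*(a) Whenever $w$ majorizes $v$ and both have interior equilibria, $F$ under $v$ and $G$ under $w$, we have $X\le_{icx}Y$.*

*(b) On $[0,1]^2$,*
$$f_x\ge0,\qquad f_{uu}\le0,\qquad(\log f)_{xu}\ge0.$$

*Under (b), the conclusion of (a) holds whenever $v\preceq w$.*

The first inequality says that marginal costs are concave. The other two hold automatically for linear costs. For example, $m=4/(2-u)$ satisfies (b). Its schedules cross, so Theorem 3.3 does not apply to it.

By contrast, the quadratic cost with $m=2+u$ has $f_{uu}>0$. Take $v=\frac15(3,1,1,0)$ and $w=\frac15(3,2,0,0)$. Integrating (5) by parts twice shows that moving from $v$ to $w$ changes the highest output by $-\int_0^1h(q)f_{uu}(1-q)\,dq<0$. So the comparison already fails with four players.

## 5 Specialization II: Winner-Take-All

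Finding the best prize vector does not require ranking every pair. Call a function of $(x,u)$ *monotone* if it is nonincreasing in $x$ and nondecreasing in $u$.

**Assumption 5.1.** The cost has the form $C(F)=\max_{m\in\mathcal N}\{C^m(F)-R(m)\}$. Each $m\in\mathcal N$ is positive, continuously differentiable and monotone. Any two members can be labelled so that their ratio is monotone and at least one.

This holds for $C=\Upsilon(C^m)$ with $\Upsilon'>0$ as soon as $m_x\le0$. So for smooth linear, single-index and cdf-path costs, it asks only that marginal costs be concave.

**Theorem 5.2.** *Suppose Assumption 5.1 holds. Let $v,w$ have the same length and budget, and let $F,G$ be interior equilibria under them. If $\Psi_w'/\Psi_v'$ is nondecreasing on $(0,1)$, then $X\le_{icx}Y$.*

*In particular, interior equilibria are unique. Among prize vectors with a given length and budget, the interior equilibrium of winner-take-all is greatest in the increasing convex order. That of equal prizes for all but the last rank is least.*

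The hypothesis on prizes is the convex transform order between $T_v$ and $T_w$. It cannot be replaced by majorization, since the quadratic cost of §4 satisfies Assumption 5.1. Nor can Assumption 5.1 be replaced by concavity of marginal costs, by Proposition 3.5.

## A Proofs of Lemmas 3.1 and 3.2

**Proof of Lemma 3.1.** Let $a_F(x)$ be the expected prize from output $x$ against $F$. It equals $\Psi_v(F(x))$ if $x$ is not an atom. At an atom it is the average of $\Psi_v$ over $[F(x-),F(x)]$. A player's payoff is concave in her own distribution. Hence $F$ is an equilibrium if and only if, for some $\lambda$, we have $a_F-c_F\le\lambda$ everywhere, with equality $F$-almost everywhere.

Let $F$ be an interior equilibrium. An atom at $x<1$ would give $a_F(y)\ge\Psi_v(F(x))>a_F(x)$ for all $y>x$, which is impossible because $c_F$ is continuous. So $F$ is atomless, and $\Psi_v\circ F-c_F=\lambda$ on its support.

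The lowest point of the support gives $\lambda\le0$, and the point $0$ gives $\lambda\ge0$. Thus $c_F(X)=\Psi_v(F(X))$, where $F(X)$ is uniform. The highest point $\bar x<1$ gives $v_1=c_F(\bar x)<c_F(1)$.

Conversely, the stated conditions give $a_F=\min\{c_F,v_1\}$ and $\operatorname{supp}F=[0,c_F^{-1}(v_1)]$. The first-order condition then holds with $\lambda=0$. ∎

**Lemma A.1.** *Let $\tilde C\le C$, with equality at $G$, and let $0\in\operatorname{supp}G$. Suppose the directional derivatives of $\tilde C$ at $G$ are represented by a schedule $\tilde c$. Then $\tilde c=c_G$ on $\operatorname{supp}G$.*

*Proof.* The functional $C-\tilde C$ is minimized at $G$. Differentiating toward the point mass at $x$ gives $(c_G-\tilde c)(x)\ge\int(c_G-\tilde c)\,dG$ for all $x$. So the continuous function $c_G-\tilde c$ is constant on $\operatorname{supp}G$, and it vanishes at $0$. ∎

**Proof of Lemma 3.2.** For part 1, convexity gives
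$$\int c_F\,d(G-F)\le C(G)-C(F)\le\int c_G\,d(G-F).$$
If the outer terms are equal, apply Lemma A.1 to $\tilde C(H)=C(F)+\int c_F\,d(H-F)$.

For part 2, let $\psi=\hat c-c$. Choose a convex, continuously differentiable $\Upsilon$ with $\Upsilon'=0$ up to $\int\psi\,dF$ and $\Upsilon'=1$ from $\int\psi\,dG$ on. Put $C(H)=\int c\,dH+\Upsilon(\int\psi\,dH)$. ∎

## B Characterization Proofs

### B.1 Auxiliary Lemma

**Lemma B.1.** *Let $0\le a\le b$, $p\in[0,1]$, $t=pa+(1-p)b$ and $\tau>t$. For large $n$ there are prize vectors $w^n$ majorizing $v^n$, with $v_1^n=\tau$ and $w^n_1=\max\{\tau,b\}$, such that the laws of $T_{v^n}$ and $T_{w^n}$ converge to $\delta_t$ and $p\delta_a+(1-p)\delta_b$.*

*Proof.* Put
$$w^n=(\max\{\tau,b\},b,\dots,b,a,\dots,a,0),\qquad v^n=(\tau,t_n,\dots,t_n,0),$$
with $\lfloor p(n-2)\rfloor$ copies of $a$, and with $t_n\ge0$ chosen to equalize the budgets. Then $t_n\to t<\tau$.

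The partial sums of $w^n-v^n$ are concave in the index on $\{1,\dots,n-1\}$, nonnegative at $1$, and zero at $n-1$. This gives majorization.

Finally, $\Psi_v(q)=\mathbb E\,v_{1+B}$, where $B$ is binomial with parameters $(n-1,1-q)$. For $q\in(0,1)$, the law of large numbers gives $\Psi_{v^n}(q)\to t$. It also gives $\Psi_{w^n}(q)\to a$ if $q<p$ and $\Psi_{w^n}(q)\to b$ if $q>p$. ∎

### B.2 Proof of Theorem 3.3

**(b) implies (a).** Let $v\preceq w$. By Lemma 3.1 we may take $X=c_F^{-1}(T_v)$ and $Y=c_G^{-1}(T_w)$.

We claim that $c_G\le c_F$ on $\operatorname{supp}G$. This is immediate unless the labelling in (b) is $c_F=c$ and $c_G=\hat c$. In that case, (4) gives
$$\mathbb E(\hat c-c)(Y)\le\mathbb Eg(T_w)\le\mathbb Eg(T_v)\le\mathbb E(\hat c-c)(X).$$
So equality holds in part 1 of Lemma 3.2, and $c_F=c_G$ on $\operatorname{supp}G$. This proves the claim.

Consequently $Y\ge c_F^{-1}(T_w)$. If $\phi$ is nondecreasing and convex, then $\phi\circ c_F^{-1}$ is convex, and
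$$\mathbb E\phi(Y)\ge\mathbb E\phi(c_F^{-1}(T_w))\ge\mathbb E\phi(c_F^{-1}(T_v))=\mathbb E\phi(X).$$

**(a) implies (b).** *Step 1: concavity.* Fix $c\in\mathcal M$ and use the linear cost $\int c\,dF$. Apply (a) to the prizes of Lemma B.1 with $b<\tau<c(1)$. Comparing means and letting $n\to\infty$ gives $c^{-1}(t)\le pc^{-1}(a)+(1-p)c^{-1}(b)$. So $c$ is concave.

*Step 2: a two-point inequality.* Take distinct members of $\mathcal M$. Label them so that, with $\psi=\hat c-c$, the open set $P=\{x\in(0,1):\psi(x)>0\}$ is nonempty. Fix $z\in P$. We claim that
$$p\,\psi(\hat c^{-1}(a))+(1-p)\,\psi(\hat c^{-1}(b))\le\psi(c^{-1}(t))\tag{B1}$$
whenever $0\le a\le b\le\hat c(z)$, $p\in[0,1]$ and $t=pa+(1-p)b\le c(z)$. By continuity we may assume $b<\hat c(z)$ and $t<c(z)$.

Suppose (B1) fails. Take the prizes of Lemma B.1 with $\tau=c(z)$, and put $X=c^{-1}(T_{v^n})$ and $Y=\hat c^{-1}(T_{w^n})$. For large $n$, $\mathbb E\psi(Y)>\mathbb E\psi(X)$. Part 2 of Lemma 3.2 then supplies a cost with $c_F=c$ and $c_G=\hat c$.

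Since $v_1^n=c(z)$ and $w_1^n<\hat c(z)$, Lemma 3.1 shows that $F$ and $G$ are interior equilibria. The support of $F$ ends at $z$, while that of $G$ ends at some $y<z$. The test function $(x-y)^+$ contradicts (a).

*Step 3: the schedules are ordered.* In (B1), take $a=0$, $b=\hat c(z)$ and $t=c(x)$, where $0<x\le z$. This gives $\psi(x)\ge\psi(z)c(x)/\hat c(z)>0$. Hence $P=(0,\bar z)$ for some $\bar z\le1$.

Suppose $\bar z<1$, so that $c(\bar z)=\hat c(\bar z)$. Then $\sigma=c^{-1}\circ\hat c$ maps $P$ into itself. For $x\in P$, (B1) with $z=\sigma(x)$ and $a=b=\hat c(x)$ gives $\psi(x)\le\psi(\sigma(x))$. Also $c(\sigma(x))=c(x)+\psi(x)$. Iterating yields $c(\sigma^j(x))\ge j\psi(x)$ for all $j$, which is impossible. So $P=(0,1)$ and $c\le\hat c$.

*Step 4: construction of $g$.* By Step 3 and continuity, (B1) holds for all $b\le\hat c(1)$ and $t\le c(1)$. Let $g$ be the least concave majorant of $\psi\circ\hat c^{-1}$ on $[0,\hat c(1)]$. It is continuous, and $\psi\le g\circ\hat c$. Its value at $t$ is the supremum of the left side of (B1) over two-point distributions with mean $t$. Hence $g\circ c\le\psi$. ∎

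### B.3 Proof of Proposition 3.5

Since $T_v$ is atomless and $v_1<w_1$, we can pick $t\in(0,v_1)$ with $w_1\mathbb P(T_v>t)<\mathbb E(T_w-v_1)^+$. For $0<\varepsilon<1/w_1$, define the concave schedules
$$c(x)=\min\{x/\varepsilon,t\}+w_1x,\qquad\hat c(x)=\min\{x/\varepsilon,w_1\}+w_1x.$$
Put $X=c^{-1}(T_v)$ and $Y=\hat c^{-1}(T_w)=\varepsilon T_w/(1+\varepsilon w_1)$.

The gap $\psi=\hat c-c$ is nondecreasing, lies in $[0,w_1]$, and vanishes where $c\le t$. So $\mathbb E\psi(X)\le w_1\mathbb P(T_v>t)$, whereas $\mathbb E\psi(Y)\to\mathbb E(T_w-t)^+$ as $\varepsilon\to0$. For small $\varepsilon$, Lemmas 3.2 and 3.1 give a cost under which $F$ and $G$ are equilibria. Its marginal costs have the form $c+\alpha\psi$ with $\alpha\in[0,1]$. They are concave and are at least $w_1+t$ at $x=1$.

We have $\mathbb EY\le\varepsilon w_1$. Since $T_v\le t+w_1X$, we also have $\mathbb EX\ge\mathbb E(T_v-t)^+/w_1>0$. So $\mathbb EX>K\,\mathbb EY$ for small $\varepsilon$.

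For uniqueness, let $H,\tilde H$ be equilibria for the same prizes, with coefficients $\alpha\le\tilde\alpha$. By Lemma 3.1, $H$ first-order dominates $\tilde H$. As $\psi$ is nondecreasing, $\int(c_{\tilde H}-c_H)\,d(\tilde H-H)\le0$. Lemma 3.2 gives $c_H=c_{\tilde H}$ on $\operatorname{supp}\tilde H$, and Lemma 3.1 gives $H=\tilde H$. ∎

## C Cdf-Path Proofs

### C.1 Auxiliary Lemma

Extend $f$ to a positive, bounded $C^2$ function on $\mathbb R\times[0,1]$ with bounded derivatives. Then (5) has a unique solution for any $C^1$ function $\Psi$ in place of $\Psi_v$. By Gronwall's inequality, the solution depends continuously on $\Psi'$ in the uniform norm.

**Lemma C.1.** *Let $\phi$ and $h$ be $C^2$, with $h(0)=h'(0)=h(1)=0$. Let $Q_s$ solve (5) for $\Psi_s=\Psi-sh'$, and put $J(s)=\int_0^1\phi(Q_s)\,dq$. Then $J'(s)=\int_0^1hZ\,dq$, where*
$$Z=Q_s'\big[\phi''f+\phi'f_x+Wf(\log f)_{xu}\big]-2\phi'f_u-Wf_{uu},\tag{C1}$$
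$$W(q)=\int_q^1\phi'(Q_s(p))\exp\Big(\int_q^pQ_s'\,\frac{f_x}{f}\Big)dp.$$
*Here $f$ and its derivatives are evaluated at $(Q_s(q),1-q)$, and those of $\phi$ at $Q_s(q)$.*

*Proof.* The variation $\xi=\partial_sQ_s$ satisfies $\xi'=\Psi_s'f_x\xi-h''f$ and $\xi(0)=0$. Also $W'=-\phi'-\Psi_s'f_xW$ and $W(1)=0$. Integrating $(W\xi)'$ gives
$$J'(s)=\int\phi'\xi=-\int Wfh''.$$
Along the solution, $df/dq=\Psi_s'ff_x-f_u$. Hence $(Wf)'=-A$, where $A=\phi'f+Wf_u$. Two integrations by parts, whose boundary terms vanish, give $J'(s)=\int A'h$. Finally,
$$A'=\phi''Q_s'f+\phi'(f_xQ_s'-f_u)-\Big(\phi'+Q_s'\frac{f_x}{f}W\Big)f_u+W(f_{xu}Q_s'-f_{uu})=Z.\qquad∎$$

### C.2 Proof of Theorem 4.1

**(b) implies (a).** Let $v\preceq w$. Take $\Psi=\Psi_v$ and $h$ from (2), so that $\Psi_s=(1-s)\Psi_v+s\Psi_w$. Let $S$ be the component containing $1$ of the relatively open set $\{s\in[0,1]:Q_s(1)<1\}$.

For $s\in S$ and nondecreasing convex $\phi$, we have $W\ge0$, $Q_s'\ge0$ and $f_u\le0$. By (b), every term of (C1) is nonnegative. Thus $Q_s(U)$ increases with $s\in S$ in the increasing convex order.

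In particular, $Q_s(1)\le Q_1(1)<1$ on $S$, so $S$ is also closed. Hence $S=[0,1]$ and $X\le_{icx}Y$.

**(a) implies (b).** Take any smooth $Q$ with $Q(0)=0$, $Q'>0$ and $Q(1)<1$. It solves (5) for $\Psi(q)=\int_0^qQ'(p)\,m(Q(p),1-p)\,dp$. Let $h\ge0$ be smooth with compact support in $(0,1)$. Fix $s>0$ small enough that $\Psi_s'>0$ and $Q_s(1)<1$. Define
$$v_k^n=\Psi\Big(\frac{n-k}{n-1}\Big),\qquad w_k^n=v_k^n+sn\Big[h\Big(\frac{n-k}{n}\Big)-h\Big(\frac{n-k+1}{n}\Big)\Big].$$
Uniformly in $k$,
$$(n-1)(v^n_k-v^n_{k+1})=\Psi'(1-k/n)+o(1),\qquad(n-1)(w^n_k-w^n_{k+1})=\Psi_s'(1-k/n)+o(1).$$
For large $n$ both vectors are decreasing and end in $0$. Moreover $\sum_{k\le j}(w_k^n-v_k^n)=sn\,h(1-j/n)$, so $w^n$ majorizes $v^n$.

By (1) and Bernstein's approximation theorem, $\Psi'_{v^n}\to\Psi'$ and $\Psi'_{w^n}\to\Psi_s'$ uniformly. The corresponding solutions of (5) converge to $Q$ and $Q_s$, so they are interior equilibria for large $n$. Thus (a) gives $J(s)\ge J(0)$ for every nondecreasing convex $\phi\in C^2$. Letting $s\downarrow0$ and varying $h$ shows that $Z\ge0$ along $Q$.

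Now fix $(x,u)\in(0,1)^2$ and $\beta>0$. Choose $Q$ with $Q(1-u)=x$ and $Q'(1-u)=\beta$.

First take $\phi(y)=((y-x)^+)^3$. At $q=1-u$ we have $\phi'=\phi''=0$ and $W>0$. Hence
$$\beta f(\log f)_{xu}-f_{uu}\ge0\quad\text{at }(x,u).$$
Letting $\beta\to0$ gives $f_{uu}\le0$, and letting $\beta\to\infty$ gives $(\log f)_{xu}\ge0$.

Next take $\phi(y)=y$. Since $\int Q'\le1$, we have $0\le W(1-u)\le ue^L$, where $L=\max_{[0,1]^2}|f_x|/f$. Dividing (C1) by $\beta$ and letting $\beta\to\infty$ gives
$$f_x(x,u)\ge-ue^L\max_{[0,1]^2}f(\log f)_{xu}.$$
So $f_x(x,0)\ge0$. Since $(\log f)_x$ is nondecreasing in $u$, we get $f_x\ge0$ everywhere. ∎

## D Winner-Take-All Proof

**Proof of Theorem 5.2.** Let $m$ and $\tilde m$ attain the maximum in Assumption 5.1 at $F$ and at $G$, respectively. By Lemmas 3.1 and A.1, the quantile functions start at $0$ and satisfy
$$Q_F'=\frac{\Psi_v'}{m(Q_F,1-q)},\qquad Q_G'=\frac{\Psi_w'}{\tilde m(Q_G,1-q)}.$$

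Put $r=\Psi_w'/\Psi_v'$ and $\nu_v(q)=\int_0^q(1-p)\Psi_v'(p)\,dp$, and define $\nu_w$ likewise. Both functions increase strictly from $0$ to $\bar\tau=\mathbb ET_v=\mathbb ET_w$. The nondecreasing function $r-1$ therefore integrates to zero against $d\nu_v$. Hence $r(0+)\le1$ and $\nu_w\le\nu_v$.

*Case 1: $\tilde m\le m$.* For $\tau\in[0,\bar\tau)$, put
$$u=1-\nu_v^{-1}(\tau),\quad\tilde u=1-\nu_w^{-1}(\tau),\quad x(\tau)=Q_F(1-u),\quad y(\tau)=Q_G(1-\tilde u).$$
Then $\tilde u\le u$, $x(0)=y(0)=0$, and
$$x'=\frac1{u\,m(x,u)},\qquad y'=\frac1{\tilde u\,\tilde m(y,\tilde u)}\ge\frac1{u\,m(y,u)}.$$
The function $1/(u\,m(\cdot,u))$ is Lipschitz, uniformly for $\tau$ in compact subsets of $[0,\bar\tau)$. The comparison theorem for differential equations gives $y\ge x$. Since $m$ is monotone, every smooth nondecreasing convex $\phi$ satisfies
$$\mathbb E\phi(X)-\phi(0)=\int_0^{\bar\tau}\frac{\phi'(x)}{m(x,u)}\,d\tau\le\int_0^{\bar\tau}\frac{\phi'(y)}{\tilde m(y,\tilde u)}\,d\tau=\mathbb E\phi(Y)-\phi(0).$$

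*Case 2: otherwise.* Then $\tilde m=\rho m$, where $\rho\ge1$ is monotone and $\rho(0,1)>1$. The function $\kappa(q)=r(q)/\rho(Q_G(q),1-q)$ is nondecreasing, with $\kappa(0+)<1$. The difference $D=Q_G-Q_F$ satisfies
$$D'=aD+(\kappa-1)\frac{\Psi_v'}{m(Q_G,1-q)},\qquad D(0)=0,$$
for some continuous function $a$. So $D\exp(-\int_0^qa)$ first decreases strictly and is nondecreasing thereafter. It follows that, for some $x_1>0$, we have $G>F$ on $(0,x_1)$ and $G\le F$ on $[x_1,1]$.

Thus $I(x)=\int_0^x(G-F)$ first increases strictly and is nonincreasing thereafter. If $I(1)\le0$, then
$$\mathbb E(Y-x)^+-\mathbb E(X-x)^+=I(x)-I(1)\ge0\quad\text{for all }x,$$
which gives $X\le_{icx}Y$.

It remains to exclude $I(1)>0$, in which case $I>0$ on $(0,1]$. Let $\Delta=C^{\tilde m}-C^m$. The choice of $m$ and $\tilde m$ gives
$$\Delta(G)\ge R(\tilde m)-R(m)\ge\Delta(F).$$
The function $\tilde m-m=(\rho-1)m$ is nonnegative and monotone, so $\Delta$ is convex. Also $\omega(x)=(\tilde m-m)(x,1-G(x))$ is continuous, nonnegative and nonincreasing, with $\omega(0)>0$. Therefore
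$$\Delta(G)-\Delta(F)\le\int_0^1\omega\,(F-G)\,dx=-\omega(1)I(1)+\int_0^1I\,d\omega<0,$$
a contradiction.

*Consequences.* Taking $v=w$ gives uniqueness. By (1), for every prize vector $v$, the ratio $\Psi_v'(q)/q^{n-2}$ is nonincreasing and the ratio $\Psi_v'(q)/(1-q)^{n-2}$ is nondecreasing. Up to constants, the two denominators are $\Psi'$ for winner-take-all and for equal prizes to all but the last rank. The first part of the theorem therefore ranks $v$ between these two. ∎
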